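\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}
\title{On quantization of systems with non-smooth second class constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Reduction to first class constraints is compared with the thin layer method
for a particle on a closed $C^1$ submanifold with unbounded curvature. The
codimension and the Riemannian embedding space are arbitrary. In dimensions up
to six the two methods are proved to coincide, in the norm resolvent sense,
whenever the squared curvature is infinitesimally bounded by the kinetic
energy. In every dimension $r\geq7$ this is false, but the methods still
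coincide if the curvature lies in $L^r$. For a curve with a H\"older continuous
tangent the thin layer limit exists if and only if the bending energy is finite.
\end{abstract}

\section{Introduction}

A particle restricted to a submanifold $\Gamma$ is the basic system with second
class constraints. Both its normal coordinates and its normal momenta have to
vanish, and these conditions cannot be imposed together on a state vector
\cite{dirac}. Two methods avoid the difficulty without changing the Poisson
brackets. In the thin layer method \cite{jk,dacosta} the particle is confined to
the $\eps$-neighbourhood of $\Gamma$, the energy of the normal motion is
subtracted, and $\eps$ is sent to zero. In the method of Prokhorov and Nuramatov
\cite{LV,NP} the normal momenta are treated as first class constraints, and the
normal coordinates are fixed afterwards. It was found in \cite{NP} that both
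methods give the same quantum potential for smooth plane curves and for smooth
surfaces in $\R^3$. Golovnev \cite{gol} extended the comparison to hypersurfaces
in $\R^n$. He also extended the recipe to higher codimensions, and argued that
there it need not describe a uniform layer.

For smooth $\Gamma$ the thin layer limit is well understood \cite{DE,FH,KRT},
also in curved embedding spaces \cite{mitchell,wittich,WT}. The weakest
regularity assumption known to us is that of Krej\v{c}i\v{r}\'{\i}k and
\v{S}ediv\'{a}kov\'{a} \cite{KS}, who treat curves in $\R^3$ with bounded
curvature. As they point out, boundedness is necessary for the normal
coordinates to be regular. If the curvature is unbounded, the normals intersect
inside every layer, however thin. (For bound states on irregular wires see also
\cite{BSB}.)

The reduced Hamiltonian needs much less. On a plane curve its potential is
$-\hbar^2k^2/8$, which defines a self-adjoint operator as soon as the integral
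of $k^2$ is finite. So one may ask whether the two methods agree wherever the
reduced Hamiltonian is well defined. We show that the answer depends on the
number of physical degrees of freedom, and that the critical number is six.

We use convergence of quadratic forms, as in \cite{BMT,wittich,oliveira}. The
idea of an $\eps$-dependent smoothing is taken from \cite{KS}, where the
curvature is averaged over lengths much greater than $\eps$. Here the
submanifold itself is smoothed, over lengths much smaller than $\eps$. The main
new step is an estimate of the amount by which a rough layer is wider than a
smooth one.

The results are listed in sec.~2. In sec.~3 the reduction is carried out for a
smooth submanifold. Sec.~4 describes the cross-sections of a rough layer, and
sec.~5 proves that the two methods coincide. The converse statement for curves
is obtained in sec.~6. In sec.~7 we construct submanifolds for which the
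coincidence fails.

\section{Particle on a rough submanifold --- three results}

Let $M$ be a smooth Riemannian manifold of dimension $r+s$, where $r,s\geq1$.
Let $\Gamma\subset M$ be a compact $r$-dimensional $C^1$ submanifold without
boundary, with volume element $d\mu$. Energies are given in units of
$\hbar^2/2$.

Let $\lambda$ and $\chi$ be the lowest Dirichlet eigenvalue and the positive
normalized eigenfunction of the unit ball in $\R^s$. The function $\chi$ is
radial, and we extend it by zero. The thin layer Hamiltonian is
\begin{equation}
L_\eps=-\Delta-\lambda\eps^{-2}\quad\mbox{in}\quad
\Omega_\eps=\{\dist(\cdot,\Gamma)<\eps\},
\end{equation}
with Dirichlet conditions. Its quadratic form is $\E_\eps$, and its eigenvalues
are $E_1(\eps)\leq E_2(\eps)\leq\ldots$

We write $\Gamma\in W^{2,p}$ if $\Gamma$ is locally the graph of a $C^1$
function with weak second derivatives in $L^p$. For $\Gamma\in W^{2,2}$ the
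second fundamental form $A$ and the vector $H=\tr A$ are defined almost
everywhere. Reduction to first class constraints (sec.~3) gives the operator
$L=-\Delta_\Gamma+V$, where
\begin{equation}\label{V}
V=\frac14|H|^2-\frac12|A|^2-\frac12\sum_{i,a}K(e_i,n_a)
-\frac16\sum_{a\neq b}K(n_a,n_b).
\end{equation}
Here $e_i$ and $n_a$ are orthonormal tangent and normal frames, and $K$ is the
sectional curvature of $M$. The quantum potential is $V_q=\hbar^2V/2$.

The operator $L$ is understood through its form
$\E(\Phi)=\int(|\nabla\Phi|^2+V|\Phi|^2)d\mu$. We call the curvature
\emph{form-small} if $\Gamma\in W^{2,2}$ and for every $\delta>0$ there is a
constant $C_\delta$ such that
\begin{equation}\label{small}
\int_\Gamma|A|^2|\Phi|^2d\mu\leq\delta\|\nabla\Phi\|^2+C_\delta\|\Phi\|^2,
\qquad\Phi\in W^{1,2}(\Gamma).
\end{equation}
In this case $\E$ is closed and bounded below on $W^{1,2}(\Gamma)$, and $L$ is
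self-adjoint with discrete spectrum $E_1\leq E_2\leq\ldots$ By the Sobolev
inequalities the curvature is form-small if $\Gamma\in W^{2,p}$ with
\begin{equation}\label{exponents}
p=2\ \ (r=1),\qquad p>2\ \ (r=2),\qquad p=r\ \ (r\geq3).
\end{equation}

To compare the Hilbert spaces, fix a smooth map $\pr$ from a neighbourhood of
$\Gamma$ to a smooth closed manifold $\Sigma$, whose restriction to $\Gamma$ is
a $C^1$ diffeomorphism. One obtains it by choosing a smooth structure $\Sigma$
on $\Gamma$, extending the identity map to a neighbourhood, and approximating in
$C^1$. We identify functions on $\Gamma$ and on $\Sigma$, and put
$$
I_\eps\Phi=\eps^{-s/2}\chi\bigl(\dist(\cdot,\Gamma)/\eps\bigr)\,\Phi\circ\pr .
$$

\medskip
1. \emph{Coincidence of the methods.} Suppose that either $r\leq6$ and the
curvature is form-small, or $r\geq7$ and $\Gamma\in W^{2,r}$. Then for every
sufficiently large constant $\Lambda$
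\begin{equation}\label{main}
\lim_{\eps\to0}\bigl\|(L_\eps+\Lambda)^{-1}
-I_\eps(L+\Lambda)^{-1}I_\eps^*\bigr\|=0,
\end{equation}
and $E_j(\eps)\to E_j$ for every $j$. In particular this holds in all the cases
(\ref{exponents}).

\medskip
2. \emph{Curves.} Let $\Gamma$ be a closed curve of class $C^{1,\alpha}$,
$0<\alpha\leq1$. If $\Gamma\notin W^{2,2}$, then
$\liminf_{\eps\to0}E_1(\eps)=-\infty$. Hence the thin layer limit exists if and
only if the bending energy $\int|A|^2d\mu$ is finite, and then it equals $L$.

\medskip
3. \emph{Sharpness.} (a) For every $r\geq7$ there is a closed hypersurface in
$\R^{r+1}$, smooth except at one point, whose curvature is form-small, while
$E_j(\eps)\to-\infty$ for every $j$.

(b) The exponents (\ref{exponents}) cannot be lowered. There are closed $C^1$
hypersurfaces with $E_1(\eps)\to-\infty$ which belong to $W^{2,2}$ if $r=2$, and
to all $W^{2,p}$, $p<r$, if $r\geq3$.

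\section{First class constraints in arbitrary codimension}

In this section $\Gamma$ is smooth. We use Fermi coordinates
$(x,y)\mapsto\exp_xy$, where $y$ is a normal vector at $x\in\Gamma$. They need
not be orthogonal. The derivative $\nabla_x$ is taken with $y$ transported by
the normal connection.

The differential of this map sends a tangent vector $v$ and a normal vector $v'$
to the value $Z(1)$ of the Jacobi field along $\exp_xty$ with $Z(0)=v$,
$\dot Z(0)=v'-A_yv$. Here $A_y$ is the shape operator. In a parallel frame the
differential is therefore the matrix
\begin{equation}\label{B}
B(v,v')=\bigl(1-\tfrac12R_y+O(|y|^3)\bigr)v
+\bigl(1-\tfrac16R_y+O(|y|^3)\bigr)(v'-A_yv),
\end{equation}
where $R_y=R(\cdot,y)y$. The two matrices in brackets are smooth in $y$ and
depend only on $M$. The volume element is $J\,dy\,d\mu$ with $J=\det B$, and
\begin{equation}\label{J}
\ln J=-H\cdot y-\tfrac12\tr A_y^2-\tfrac12\tr_\parallel R_y
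-\tfrac16\tr_\perp R_y+O\bigl(|y|^3(1+|A|)^3\bigr).
\end{equation}
The last two traces are over the tangent and the normal space. Since $J$ is a
smooth function of $y$ and $A_y$, this expansion can be differentiated in $y$.
Its constants do not depend on $A$ as long as $|y|(1+|A|)$ is small.

The recipe of \cite{NP} has two steps.

I. The commuting constraints $\hat P_a=-i\hbar J^{-1/2}\partial_{y_a}J^{1/2}$
are imposed on the wave function. They give $\Psi=J^{-1/2}\Phi(x)$.

II. One computes $-\Delta\Psi$ and puts $y=0$. On $\Gamma$ we have $J=1$ and
$\Delta=\Delta_\Gamma+\Delta_y-H\cdot\nabla_y$. The result is
$-\Delta_\Gamma\Phi+W(x,0)\Phi$, where
$$
W=\tfrac12\Delta_y\ln J+\tfrac14|\nabla_y\ln J|^2 .
$$
By (\ref{J}), $W(x,0)$ is the function (\ref{V}). This is the potential known
from the smooth thin layer theory \cite{mitchell,wittich,WT}. For a parallel of
polar angle $\theta$ on the unit sphere it equals $-(1+\sin^{-2}\theta)/4$, in
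agreement with \cite{NP}.

We shall need the energy of an arbitrary function $\psi$ supported in
$|y|<2\eps$. Suppose that $\vartheta=\eps\sup(1+|A|)$ is small. By the Gauss
lemma both $B$ and its transpose fix the radial direction $y$. Hence (\ref{B})
gives
$$
|\nabla\psi|^2=(1+O(\vartheta))|\nabla_x\psi|^2+|\nabla_y\psi|^2
+O(\eps^2)|\nabla_y^{\rm ang}\psi|^2,
$$
where $\nabla_y^{\rm ang}$ is the part of $\nabla_y$ orthogonal to $y$.
Integration by parts in a fibre gives
$$
\int|\nabla_y\psi|^2J\,dy=\int\bigl(|\nabla_y(J^{1/2}\psi)|^2+WJ|\psi|^2\bigr)dy .
$$
From (\ref{J}) we have
\begin{equation}\label{W}
W=V+O(\vartheta)(1+|A|^2),\qquad\nabla_y\ln J=-H+O(\vartheta)(1+|A|).
\end{equation}
Now put
\begin{equation}\label{f}
y=\eps\eta,\quad\psi=\eps^{-s/2}f(x,\eta),\quad\varphi=J^{1/2}f,\quad
F(x)^2=\int|f|^2d\eta .
\end{equation}
Then $J-1$ and $\nabla_\eta J$ are $O(\vartheta)$, and
\begin{equation}\label{energy}
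\begin{split}
\E_\eps(\psi)={}&(1+O(\vartheta))\|\nabla_xf\|^2
+\eps^{-2}\bigl(\|\nabla_\eta\varphi\|^2-\lambda\|\varphi\|^2\bigr)\\
&+\int\bigl[V+O(\vartheta)(1+|A|^2)\bigr]F^2d\mu
+O\bigl(\|\nabla_\eta^{\rm ang}f\|^2\bigr).
\end{split}
\end{equation}
The norms are taken with the measure $d\eta\,d\mu$. No derivative of $A$ enters
this formula or its constants.

\section{Cross-sections of a rough layer}

Below $\eps$ is small, and $C$, $\gamma$ denote positive constants independent
of $\eps$. The mean value over a set $U$ is $\av{\cdot}_U$. In steps I and II we
assume only that $\Gamma=X(\Sigma)$ for a $C^1$ embedding $X$.

\medskip
I. \emph{Smoothing.} Embed $M$ isometrically in some $\R^d$, and let $\Pi$ be
the nearest point projection onto $M$ near $\Gamma$. Fix a finite atlas of
$\Sigma$ with a partition of unity $\zeta_i$. Let $\rho_h\geq0$ be a standard
even mollifier of radius $h$. Let $\omega(t)\geq t$ be a concave modulus of
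continuity of $DX$. Put
\begin{equation}\label{h}
\sigma=\omega(\eps)^{1/4},\qquad h=\sigma\eps,\qquad
X_h=\Pi\Bigl(\sum_i\zeta_i\,(X*\rho_h)\Bigr),
\end{equation}
where the $i$-th convolution is taken in the $i$-th chart. Note that
$\sigma\to0$.

Cover $\Sigma$ by coordinate cubes $Q$ of side $h$, so that the concentric cubes
$Q^*$ of side $C_0h$ overlap with bounded multiplicity. Here $C_0$ is a large
fixed number. Define
$$
S_Q=\av{DX}_{Q^*},\qquad m_Q^2=h^2+\av{|DX-S_Q|^2}_{Q^*}.
$$
On $Q$ we have
\begin{equation}\label{moll}
|X_h-X|\leq Ch,\qquad|DX_h-S_Q|+h|D^2X_h|\leq Cm_Q,\qquad m_Q\leq C\omega(\eps).
\end{equation}
Indeed, the first derivative of $X*\rho_h$ is an average of $DX$, and the second
is $(DX-{\rm const})*D\rho_h$. The changes of charts, the functions $\zeta_i$
and the map $\Pi$ add terms $O(h)$ to the first derivative and $O(1)$ to the
second, because $\sum D\zeta_i=0$ and $D\Pi(X)DX=DX$.

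Thus $\Gamma_h=X_h(\Sigma)$ is a smooth submanifold which tends to $\Gamma$ in
$C^1$. Its geometric quantities carry the index $h$. By (\ref{h}) and
(\ref{moll}),
\begin{equation}\label{Ah}
\eps(1+|A_h|)\leq C\sigma^3 .
\end{equation}

Magnify by $1/\eps$ a ball of radius $10\eps$ centred on $\Gamma_h$. Uniformly
in the centre, $M$ tends smoothly to the Euclidean space, $\Gamma_h$ tends to a
plane in $C^2$, and $\Gamma$ tends to the same plane in $C^1$. So the normal
exponential map of $\Gamma_h$ tends in $C^1$ to a linear isometry. It follows
that the Fermi coordinates $(x,y)$ of $\Gamma_h$ are valid for $|y|<3\eps$.
Since $\Omega_\eps\subset\{|y|<2\eps\}$, formula (\ref{energy}) for $\Gamma_h$
applies to all states in $\Omega_\eps$, with $\vartheta\leq C\sigma^3$.

It also follows that the normal disc at $x$ meets $\Gamma$ in exactly one point
$X(x')$, with coordinates $(x,c(x))$. The map $x\mapsto x'$ is a diffeomorphism
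of $\Sigma$ which tends to the identity in $C^1$. By (\ref{moll}), $|c|\leq Ch$
and $|x'-x|\leq Ch$. Differentiate the relation $X(x')=\exp_{X_h(x)}c(x)$ and
take the normal component, using (\ref{B}). This gives
$|\nabla c|\leq C(|DX(x')-DX_h(x)|+h)$, and so
\begin{equation}\label{dc}
\|\nabla c\|^2\leq C\sum_Q|Q|\,m_Q^2 .
\end{equation}

\medskip
II. \emph{The shape of a cross-section.} Fix $x\in Q$ and take Riemannian normal
coordinates of $M$ with origin $X_h(x)$. The normal disc consists of the points
$(0,y)$. Within distance $5\eps$ the submanifold $\Gamma$ is a graph
$(\xi,u(\xi))$ with $u(0)=c(x)$ and $|Du|\leq C\omega(\eps)$. In such
coordinates
$$
\dist(Z_1,Z_2)^2=|Z_1-Z_2|^2\bigl(1+O(|Z_2|^2)\bigr).
$$
This follows from Taylor's formula, since $\dist^2-|Z_1-Z_2|^2$ is smooth and
vanishes to second order both at $Z_1=Z_2$ and at $Z_2=0$.

If $(0,y)\in\Omega_\eps$, then for some $\xi$ we get
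$|y-u(\xi)|^2<\eps^2(1+Ch^2)-|\xi|^2/2$, and hence
$|y-u(\xi)|<\eps+C\eps h^2-|\xi|^2/(4\eps)$. Define
$$
e(x)=\max_{|\xi|\leq2\eps}\Bigl(|u(\xi)-u(0)|-\frac{|\xi|^2}{4\eps}\Bigr),
\qquad b(x)=\eps^{-3}e(x)+C\sigma^2 .
$$
In the variable $\eta=y/\eps$ the cross-section $\Omega(x)$ of the layer lies
between two balls:
\begin{equation}\label{balls}
\{|\eta-c/\eps|<1-Ch^2\}\subset\Omega(x)\subset\{|\eta-c/\eps|<1+\eps^2b\}.
\end{equation}
For the first inclusion one takes $\xi=0$. The bound on $Du$ gives
$e\leq C\eps\omega(\eps)^2$, so
\begin{equation}\label{supb}
\eps^2\sup b\to0 .
\end{equation}
It also shows that the maximum defining $e$ is attained at
$|\xi|\leq C\eps\omega(\eps)\leq h$.

For $|\xi|\leq h$ write $(\xi,u(\xi))=X(z)$. Then $z,x'\in Q^*$, and $|z-x'|$ is
comparable to $|\xi|$. Let $\nu$ be the differential at the origin of the
coordinate map $y\circ\Pi$. We have $\nu DX_h(x)=0$ and
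$$
u(\xi)-u(0)=\nu\bigl(X(z)-X(x')\bigr)+O(h|z-x'|).
$$
Put $w(z)=X(z)-S_Qz$. By (\ref{moll}) the right-hand side is bounded by
$C|w(z)-w(x')|+Cm_Q|z-x'|$. Therefore
\begin{equation}\label{e}
e(x)\leq C\eps m_Q^2
+C\max_{z\in Q^*}\Bigl(|w(z)-w(x')|-\frac{\gamma|z-x'|^2}{\eps}\Bigr).
\end{equation}

\medskip
III. \emph{The excess width.} The function $b$ will act as an additional
attractive potential. It is controlled by the following inequality, which is the
source of the number six. Let $w\in C^1\cap W^{2,2}$ be a vector function on the
closed unit cube $U\subset\R^r$, with $|Dw|\leq1$ and $\av{Dw}_U=0$. Put
$$
e_w(x)=\max_{z\in U}\bigl(|w(z)-w(x)|-|z-x|^2\bigr).
$$
Then
\begin{equation}\label{key}
\int_Ue_w\,dx\leq C\|D^2w\|_{L^p(U)}^2,\qquad
p=2\ \ (r\leq6),\qquad p=r\ \ (r\geq7).
\end{equation}

To prove it, take $x$ with $e_w(x)>0$ and a maximizing point $z$. Put
$t=t(x)=|w(z)-w(x)|^{1/2}$. Then $e_w(x)\leq t^2$ and $t^2\leq|z-x|\leq t$, so
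$t\leq1$. Choose a cube $U_x\subset U$ of side $t$ containing $x$ and $z$. We
denote by $\mathcal M$ the maximal function over subcubes of $U$; it is bounded
in $L^2$ \cite{stein}.

If $r\geq7$, Morrey's inequality on $U_x$ gives
$t^2\leq Ct\av{|Dw|^{2r}}_{U_x}^{1/(2r)}$. Thus
$e_w\leq C(\mathcal M|Dw|^{2r})^{1/r}$. The inequalities of H\"older and
Sobolev--Poincar\'e give
$\int e_w\leq C\|Dw\|_{L^{4r}}^2\leq C\|D^2w\|_{L^r}^2$.

Let $r\leq6$, and put $S=\av{Dw}_{U_x}$. At the points where $|S|\geq t/2$ we
have $e_w\leq4(\mathcal M|Dw|)^2$. These points contribute at most
$C\|Dw\|_{L^2}^2\leq C\|D^2w\|_{L^2}^2$ to the integral.

At each remaining point the function $v(\xi)=w(\xi)-S\xi$ satisfies $|Dv|\leq2$
and $|v(z)-v(x)|\geq t^2/2$. Consider first $r=6$. We use the potential estimate
\cite[Lemma 7.16]{GT}, split the integral at distance $l$, and apply H\"older's
inequality to the outer part. For every $z_0\in U_x$ and $l>0$ this gives
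$$
|v(z_0)-\av{v}_{U_x}|\leq C\int_{U_x}\frac{|Dv(\xi)|}{|\xi-z_0|^5}\,d\xi
\leq C\bigl(l+l^{-1}\|Dv\|_{L^3(U_x)}\bigr).
$$
In six dimensions $\|Dv\|_{L^3(U_x)}\leq C\|D^2w\|_{L^2(U_x)}$, with a constant
independent of $t$. Minimizing over $l$ we get
$t^8\leq C\int_{U_x}|D^2w|^2$. For $r<6$ the same argument applies on
$U_x\times[0,t]^{6-r}$, with $w$ independent of the new variables. In all these
cases
$$
t^2|U_x|\leq C\int_{U_x}|D^2w|^2 .
$$
By the Vitali lemma we can select among these cubes disjoint ones $U_i$, with
sides $t_i$, such that every $U_x$ meets some $U_i$ with $t(x)\leq2t_i$. Then
$x$ lies in the fivefold dilation of $U_i$, and $e_w(x)\leq4t_i^2$. So the
remaining points contribute at most
$C\sum t_i^2|U_i|\leq C\|D^2w\|_{L^2}^2$. This proves (\ref{key}).

\medskip
IV. \emph{The excess is negligible.} Assume now the hypotheses of result 1, and
take $X=(\pr|_\Gamma)^{-1}$. In coordinates adapted to $\pr$ this map is a graph
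parametrization, so $\kappa=1+|D^2X|\leq C(1+|A|)$. With $p$ as in (\ref{key})
put
$$
\kappa_Q=\av{\kappa^p}_{Q^*}^{1/p},\qquad
\kappa_h^2=\sum_Q\kappa_Q^2\,\mathbf 1_Q .
$$
The Poincar\'e inequality gives $m_Q\leq Ch\kappa_Q$. Hence
$1+|A_h|\leq C\kappa_h$, and (\ref{dc}) gives $\|\nabla c\|\leq Ch$. Moreover,
for every $\delta>0$ and uniformly in $h$,
\begin{equation}\label{smallh}
\int\kappa_h^2|\Phi|^2d\mu_h\leq\delta\|\nabla\Phi\|^2+C_\delta\|\Phi\|^2 .
\end{equation}
To see this for $r\leq6$, localize $\Phi$ in a chart. There $\kappa_h^2$ is
bounded by a constant times an average of translates of $\kappa^2$, and all the
translates obey (\ref{small}) with the same constants. For $r\geq7$, split
$\kappa$ into a bounded part and a part small in $L^r$. Averaging preserves both
properties, and the Sobolev inequality applies.

Return to (\ref{e}), and write
$w(z)=\gamma(C_0h)^2\eps^{-1}\tilde w(z/(C_0h))$. Then $\tilde w$ is defined on
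a unit cube, its gradient has zero mean, and
$|D\tilde w|\leq C\eps\omega(\eps)/h=C\sigma^3\leq1$. Apply (\ref{key}) to
$\tilde w$ and change the variable from $x$ to $x'$. We obtain
$\av{e}_Q\leq C\eps h^2\kappa_Q^2$, that is, $\av{b}_Q\leq C\sigma^2\kappa_Q^2$.
Splitting $\Phi$ into its mean on $Q$ and the remainder, we find
$$
\int_Qb|\Phi|^2\leq C\sigma^2\kappa_Q^2\int_Q|\Phi|^2
+Ch^2\sup b\int_Q|\nabla\Phi|^2 .
$$
Summation over $Q$, with (\ref{supb}) and (\ref{smallh}), gives
\begin{equation}\label{b}
\int b|\Phi|^2d\mu_h\leq o(1)\bigl(\|\nabla\Phi\|^2+\|\Phi\|^2\bigr),
\end{equation}
uniformly in $\Phi$.

\section{Quantum potential on a submanifold with unbounded curvature}

We now prove result 1, using the notation (\ref{f}) in the Fermi coordinates of
$\Gamma_h$. Under its hypotheses $X_h\to X$ in $C^1$ and in $W^{2,2}$. Therefore
the induced metrics converge uniformly, $H_h\to H$ in $L^2$, and $V_h\to V$ in
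$L^1$.

The operators $I_\eps$ are uniformly bounded, because the fibres of $\pr$ are
transversal to $\Gamma$. Since $\dist(\cdot,\Gamma)=|y|+O(h)$,
\begin{equation}\label{I}
\|I_\eps\Phi-\eps^{-s/2}\chi(y/\eps)\Phi(x)\|\to0,\qquad
\|I_\eps\Phi\|\to\|\Phi\| .
\end{equation}
This is immediate for continuous $\Phi$, and extends to $L^2$ by density.

\medskip
I. \emph{The upper bound.} Let $\Phi$ be a fixed smooth function on $\Sigma$.
Let $\theta$ be a smooth normal field on $\Gamma_h$ with
$\eps|\theta|\leq C\sigma^3$. Let $\chi_x^-$ be the normalized ground state of
the inner ball in (\ref{balls}). The function
\begin{equation}\label{trial}
f=\chi_x^-(\eta)\,\exp(\theta\cdot y/2)\,\Phi(x)
\end{equation}
defines a state $\psi\in W_0^{1,2}(\Omega_\eps)$. For $\theta=H_h$ the product
of the last two factors would satisfy the first class constraints at $y=0$. We
keep $\theta$ free, since $H_h$ varies too fast along $\Gamma_h$.

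Substitute (\ref{trial}) in (\ref{energy}). Uniformly in $x$ we have
$f\to\chi\Phi$ in $W^{1,2}(d\eta)$. As $\chi$ is radial, the angular term tends
to zero. The eigenvalue of $\chi_x^-$ is $\lambda+O(h^2)$. With
$g=J^{1/2}\exp(\theta\cdot y/2)$, integration by parts turns the second term of
(\ref{energy}) into
$$
\int\!\!\int(\chi_x^-)^2|\nabla_yg|^2|\Phi|^2d\eta\,d\mu_h+O(\sigma^2).
$$
By (\ref{W}), $\nabla_yg=\frac12g\,[\theta-H_h+O(\sigma^3)(1+|A_h|)]$. Finally,
$\|\nabla_xf\|\leq(1+o(1))\|\nabla\Phi\|+C\mathcal D$, where
$$
\mathcal D=\eps^{-1}\|\nabla c\|+\eps\|\nabla\theta\| .
$$
Altogether, with $C$ depending on $\Phi$,
\begin{equation}\label{upper0}
\begin{split}
\E_\eps(\psi)\leq{}&\int\Bigl[|\nabla\Phi|^2
+\bigl(V_h+\tfrac14|\theta-H_h|^2\bigr)|\Phi|^2\Bigr]d\mu_h\\
&+C\sigma^3\bigl(\|A_h\|^2+\|\theta\|^2\bigr)
+C(\mathcal D+\mathcal D^2)+o(1).
\end{split}
\end{equation}
Only steps I and II of sec.~4 were used, so (\ref{upper0}) holds for every $C^1$
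submanifold.

Take for $\theta$ the projection of a smooth map $\Theta:\Sigma\to\R^d$ on the
normal spaces of $\Gamma_h$ in $M$. Then
\begin{equation}\label{dtheta}
|\nabla\theta|\leq C\bigl(|D\Theta|+(1+|A_h|)|\Theta|\bigr).
\end{equation}
If $\Theta$ is fixed and $\Gamma\in W^{2,2}$, then $\|A_h\|\leq C$ and
$\|\nabla c\|\leq Ch$, so $\mathcal D\to0$. Hence $\|\psi-I_\eps\Phi\|\to0$ and
\begin{equation}\label{upper}
\limsup\E_\eps(\psi)\leq\E(\Phi)+\frac14\int|\Theta-H|^2|\Phi|^2d\mu .
\end{equation}
The last term can be made arbitrarily small by the choice of $\Theta$. This
conclusion does not require form-smallness.

\medskip
II. \emph{The lower bound.} Let $\psi\in W_0^{1,2}(\Omega_\eps)$ be arbitrary,
and put $\Phi_\eps(x)=\int\chi f\,d\eta$. The normal connection acts by
rotations, which preserve $\chi$ and $d\eta$. Hence
\begin{equation}\label{kato}
\|\nabla\Phi_\eps\|\leq\|\nabla_xf\|,\qquad\|\nabla F\|\leq\|\nabla_xf\| .
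\end{equation}

Let $\chi_x^+$ be the normalized ground state of the outer ball in
(\ref{balls}). In each fibre write $\varphi=\beta\chi_x^++\varphi^\perp$, with
$\varphi^\perp$ orthogonal to $\chi_x^+$. Let $\|\cdot\|_1$ be the norm which
includes the first derivatives in $\eta$. The lowest eigenvalue of the outer
ball is at least $\lambda(1-2\eps^2b)$, and its spectral gap is bounded away
from zero. Therefore
$$
\eps^{-2}\bigl(\|\nabla_\eta\varphi\|^2-\lambda\|\varphi\|^2\bigr)
\geq\gamma\eps^{-2}\|\varphi^\perp\|_1^2-C\int bF^2d\mu_h .
$$
By (\ref{supb}) and $|c|\leq C\sigma\eps$, we have $J^{-1/2}\chi_x^+\to\chi$ in
$W^{1,2}(d\eta)$, uniformly in $x$. Since $|\beta|\leq CF$, it follows that
\begin{equation}\label{close}
\|f-\chi\Phi_\eps\|+\|\nabla_\eta^{\rm ang}f\|\leq2\|f-\beta\chi\|_1
\leq C\|\varphi^\perp\|_1+o(1)\|F\| .
\end{equation}
Insert these two estimates in (\ref{energy}). The terms $bF^2$ and
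$\sigma^3(1+|A_h|^2)F^2$ are controlled by (\ref{b}), (\ref{smallh}) and
(\ref{kato}). We obtain, uniformly in $\psi$,
\begin{equation}\label{lower}
\E_\eps(\psi)\geq(1-o(1))\|\nabla_xf\|^2+\gamma\eps^{-2}\|\varphi^\perp\|_1^2
+\int V_hF^2d\mu_h-o(1)\|\psi\|^2 .
\end{equation}
Since $|V_h|\leq C\kappa_h^2$, the integral is at least
$-\frac12\|\nabla_xf\|^2-C\|\psi\|^2$. In particular the operators $L_\eps$ are
bounded below uniformly in $\eps$.

Consider a sequence $\psi_\eps$, $\eps\to0$, with bounded norms and energies. By
(\ref{lower}) and (\ref{kato}), $\Phi_\eps$ and $F$ are bounded in
$W^{1,2}(\Sigma)$, and $\|\varphi^\perp\|_1\to0$. Along a subsequence
$\Phi_\eps\to\Phi$, weakly in $W^{1,2}$ and strongly in $L^2$. By (\ref{close})
and (\ref{I}), $\|\psi_\eps-I_\eps\Phi\|\to0$ and $F\to|\Phi|$ in $L^2$.

To pass to the limit in the potential, put $G=\min(|\Phi|,k)$. As $G$ is
bounded, $\int V_hG^2d\mu_h\to\int VG^2d\mu$. The Schwarz inequality and
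(\ref{smallh}) give
$$
\Bigl|\int V_h(F^2-G^2)d\mu_h\Bigr|
\leq C\bigl(\delta+C_\delta\|F-G\|^2\bigr)^{1/2}.
$$
Let first $\eps\to0$, then $k\to\infty$, and then $\delta\to0$. We find
$\int V_hF^2d\mu_h\to\int V|\Phi|^2d\mu$. Together with (\ref{kato}) and
(\ref{lower}) this gives
\begin{equation}\label{liminf}
\E(\Phi)\leq\liminf\E_\eps(\psi_\eps).
\end{equation}

\medskip
III. \emph{The resolvents.} Take $\Lambda$ so large that $L+\Lambda\geq1$ and
$L_\eps+\Lambda\geq1$ for small $\eps$. Let $g_\eps$ be any sequence of unit
vectors. The state $\psi_\eps=(L_\eps+\Lambda)^{-1}g_\eps$ has bounded norm and
energy, and it minimizes
$$
\E_\eps(\psi)+\Lambda\|\psi\|^2-2\,{\rm Re}\,(g_\eps,\psi).
$$
Along a subsequence $I_\eps^*g_\eps\to g_0$ weakly, and step II applies to
$\psi_\eps$. Compare $\psi_\eps$ with the trial states of step I. By
(\ref{upper}) and (\ref{liminf}), the value of the functional
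$\E+\Lambda\|\cdot\|^2-2\,{\rm Re}\,(g_0,\cdot)$ at the limit $\Phi$ does not
exceed its value at any smooth function. Hence $\Phi=(L+\Lambda)^{-1}g_0$.

The operator $T=(L+\Lambda)^{-1}$ is compact, so $TI_\eps^*g_\eps\to\Phi$
strongly. Thus $\|\psi_\eps-I_\eps TI_\eps^*g_\eps\|\to0$ along the subsequence.
As the sequence was arbitrary, (\ref{main}) follows.

The non-zero eigenvalues of $I_\eps TI_\eps^*$ are those of
$T^{1/2}I_\eps^*I_\eps T^{1/2}$. The latter operator tends to $T$ in norm,
because $I_\eps^*I_\eps\to1$ weakly by (\ref{I}). Therefore $E_j(\eps)\to E_j$,
and result 1 is proved.

\section{Quantum potential on a curve}

Let $\Gamma$ be a closed curve of class $C^{1,\alpha}$ which is not in
$W^{2,2}$. Take for $X$ its parametrization by arc length, so that $\Sigma$ is a
circle. A dot denotes the derivative on $\Sigma$. Put
$$
m(t)=t+\sup_{|v|\leq t}\|\dot X(\cdot+v)-\dot X\|_{L^2}.
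$$
This function is continuous and increasing, and $m(t)\leq Ct^\alpha$. Also
$m(t)/t\to\infty$ as $t\to0$. Otherwise a sequence of difference quotients of
$\dot X$ would be bounded in $L^2$, and $X$ would belong to $W^{2,2}$.

Let $\eps$ run through maximum points of $t^{-\alpha/2}m(t)$ on the intervals
$(0,1/k]$, $k=1,2,\ldots$ For these widths
$$
m(t)\leq(t/\eps)^{\alpha/2}m(\eps)\quad(t\leq\eps),\qquad
N=m(\eps)/\eps\to\infty .
$$
By the definition of $m_Q$ we have $\sum|Q|m_Q^2\leq Cm(h)^2$. Let $T_h$ be the
unit tangent of $\Gamma_h$. Then (\ref{moll}) and (\ref{dc}) give
\begin{equation}\label{curve1}
\|A_h\|\leq CN/\sigma,\qquad
\|\nabla c\|+\|T_h-\dot X\|\leq Cm(h)=o(\eps N).
\end{equation}

Put $t=4^{-2/\alpha}\eps$ and $Y=\dot X*\rho_t$. Then
$\|\dot X-Y\|\leq m(t)\leq m(\eps)/4$. We also have
$m(\eps)\leq\eps+2\|\dot X-Y\|+\eps\|\dot Y\|$ and $\|\dot Y\|\leq Cm(t)/t$.
Therefore
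$$
N/2-1\leq\|\dot Y\|\leq CN .
$$

We use the trial state (\ref{trial}) with $\Phi=1$ and
$\Theta=\delta\,\dot Y*\rho_t$. The number $\delta\in(0,1)$ is fixed, and the
constants below do not depend on it. We have $\eps|\Theta|\leq C\omega(\eps)$
and $\|\Theta\|+\eps\|\dot\Theta\|\leq C\delta N$. By (\ref{Ah}), (\ref{dtheta})
and (\ref{curve1}), $\mathcal D\leq C\delta N+o(N)$.

On a curve $|A_h|=|H_h|$, so that
$$
V_h+\tfrac14|\theta-H_h|^2=-\tfrac12\Theta\cdot H_h+\tfrac14|\theta|^2+O(1).
$$
The vector $H_h$ differs from the derivative of $T_h$ with respect to arc length
by a bounded term, namely the second fundamental form of $M$ in $\R^d$.
Integrating by parts and using (\ref{curve1}), we get
$$
\int\Theta\cdot H_h\,d\mu_h=-\int\dot\Theta\cdot T_h\,dx+O(N)
=-\int\dot\Theta\cdot\dot X\,dx+o(N^2)=\delta\|\dot Y\|^2+o(N^2).
$$
Finally, $\sigma^3\|A_h\|^2\leq C\sigma N^2$. So (\ref{upper0}) becomes
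$$
\E_\eps(\psi)\leq\bigl(-\delta/8+C\delta^2+o(1)\bigr)N^2 .
$$
For small $\delta$ the right-hand side tends to $-\infty$, while $\|\psi\|^2$
tends to the length of $\Gamma$. Together with result 1 this proves result 2.

\section{Non-physical sector and the dimension of the submanifold}

Take a smooth closed hypersurface in $\R^{r+1}$ which contains a flat piece. In
this piece choose disjoint cubes $Q_k$ of sides $\tau=2^{-k}$, $k\geq k_0$,
which accumulate at one interior point. In each example $\Gamma$ is obtained by
replacing every $Q_k$ with the graph of a smooth function $u$ supported inside
it. The slopes tend to zero as $k\to\infty$, so $\Gamma$ is of class $C^1$ and
is smooth except at one point. Below $\zeta$ is a smooth function supported in
the ball of radius $1/4$, with $\zeta(0)=1$. Since $s=1$, we have
$\lambda=\pi^2/4$.

\medskip
(a) Let $r\geq7$. Divide $Q_k$ into cubic cells of side $\tau^{60}$. In the cell
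with centre $x_0$ put
$$
u=\tau^{87}\zeta\bigl((x-x_0)/\tau^{84}\bigr).
$$
The slope is $O(\tau^3)$. The curvature is $O(\tau^{-81})$, and it vanishes for
$|x-x_0|>\tau^{84}$. Hence in the cell
$$
|A|^2\leq\frac{C\tau^6}{|x-x_0|^2},\qquad
\av{|A|^2}_{\rm cell}\leq C\tau^{24r-162}\leq C\tau^6 .
$$
The last inequality uses $r\geq7$. Split $\Phi$ into its mean on the cell and a
remainder. For the remainder use the Hardy--Poincar\'e inequality
$$
\int_{\rm cell}\frac{|\Phi-\av{\Phi}_{\rm cell}|^2}{|x-x_0|^2}
\leq C\int_{\rm cell}|\nabla\Phi|^2,
$$
which is scale invariant. Summing over the cells, we get
$$
\int_{Q_k}|A|^2|\Phi|^2\leq C\tau^6\int_{Q_k}\bigl(|\nabla\Phi|^2+|\Phi|^2\bigr).
$$
In particular $\Gamma\in W^{2,2}$. On any finite number of the cubes the
curvature is bounded, so (\ref{small}) holds. The reduced Hamiltonian is thus
self-adjoint and bounded below.

For every small $\eps$ there is a $k$ with $\tau^{32}\leq\eps\leq\tau^{30}$.
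Each point of $Q_k$ is within distance $\sqrt r\,\tau^{60}$ of a point where
$u=0$ and of a point where $u=\tau^{87}$. Also
$(\eps^2-r\tau^{120})^{1/2}\geq\eps-r\tau^{88}$. It follows that $\Omega_\eps$
contains a box with base $Q_k$ and height $2\eps+\tau^{87}/2$. By monotonicity
of the Dirichlet eigenvalues,
$$
E_j(\eps)\leq\frac{\pi^2}{(2\eps+\tau^{87}/2)^2}-\frac{\pi^2}{4\eps^2}
+\frac{C_j}{\tau^2}\leq-\frac{\gamma}{\tau^3}+\frac{C_j}{\tau^2}\to-\infty .
$$
This proves result 3(a).

\medskip
(b) For every $\Gamma\in W^{2,2}$ and every smooth $\Phi\neq0$, the bound
(\ref{upper}) gives $\limsup E_1(\eps)\leq\E(\Phi)/\|\Phi\|^2$. So it is enough
to make this quotient unbounded below. Let now $x_0$ be the centre of $Q_k$.

For $r\geq3$ put $\Phi=\zeta((x-x_0)/\tau)$ and
$u=k^{-3}\tau\,\Phi\sin(k^2x_1/\tau)$. The slope is $O(1/k)$, and
$\int_{Q_k}|A|^p\leq Ck^p\tau^{r-p}$ is summable for every $p<r$. The second
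derivatives of $u$ are $O(1/(k\tau))$, apart from the leading term of
$\partial_1^2u$. Hence
$$
V=-\frac{k^2}{4\tau^2}\bigl(\Phi^2\sin^2(k^2x_1/\tau)+o(1)\bigr),\qquad
\frac{\E(\Phi)}{\|\Phi\|^2}\leq\frac{C-\gamma k^2}{\tau^2}\to-\infty .
$$

For $r=2$ put $l=\tau\exp(-k^3)$ and $u=k^{-1}l\,\zeta((x-x_0)/l)$. Then
$\int_{Q_k}|A|^2\leq Ck^{-2}$, so $\Gamma\in W^{2,2}$. The slope is $O(1/k)$ and
$\int(\Delta u)^2=\int|D^2u|^2$, so $\int_{Q_k}V\,d\mu\leq-\gamma k^{-2}$ for
large $k$. Take for $\Phi$ a smoothed logarithmic cut-off, equal to one for
$|x-x_0|\leq l$ and to zero for $|x-x_0|\geq\tau/4$. Then
$\|\nabla\Phi\|^2\leq Ck^{-3}$ and $\|\Phi\|^2\leq C\tau^2$. For large $k$ the
quotient is at most $-\gamma(k\tau)^{-2}$, which tends to $-\infty$. This proves
result 3(b).

\section{Conclusion}

Roughness of a constraint acts on a particle in a thin layer in two ways.

First, it bends the layer. This effect is described by the quantum potential
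(\ref{V}), and reduction to first class constraints reproduces it in any
codimension and any embedding space. Neither orthogonal coordinates nor bounded
curvature are needed.

Second, it makes the layer wider than $2\eps$. The reduction does not see this
effect. Up to dimension six the inequality (\ref{key}) bounds it by the squared
curvature, and it disappears in the limit. From dimension seven on, small sparse
bumps can widen the layer while contributing almost nothing to the potential.
The two methods then describe different systems.

We have considered closed submanifolds, layers with rigid walls at a constant
distance, and the lowest normal mode. We have not treated squeezing potentials,
twisted or infinite tubes, or the rate of convergence. The borderline case, in
which (\ref{small}) holds for some $\delta$ but not for all, also remains open.

\end{document}
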